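# The complete leading-order interference of gluonic dimension-8 operators in $W^+W^-$ production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interference of gluonic dimension-8 operators with the Standard Model in $W^+W^-$ production has so far been identified with its gluon-fusion part, and neglected because that part is loop induced. We show that two further contributions arise at the same order in every coupling, and compute both in closed form. In the first, the operators generate a one-loop $q\bar q\to W^+W^-$ amplitude, which we obtain with exact $W$-mass dependence. The second consists of tree-level processes with one jet. A jet-veto makes the second power suppressed, but enhances the first relative to gluon fusion. The $q\bar q$ amplitude vanishes to all orders in QCD for three of the six CP-even operators. For two of the others it dominates the interference at high energy once the quark luminosity exceeds about 1.1 times the gluon luminosity, and it can reverse the sign. We also derive a sharp bound on the full interference relative to the dimension-6 squared term.

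## 1 Introduction

The tails of diboson distributions at the LHC are among the main probes of the Standard Model Effective Field Theory (SMEFT). Fits to them often keep the square of the dimension-6 amplitude. This term is of order $1/\Lambda^4$, as is the interference of dimension-8 operators with the Standard Model (SM). Keeping one and dropping the other therefore needs a justification in each process.

For $W^+W^-$ production ($WW$ below), dimension-8 operators containing quarks were studied in [1, 2]. Those containing gluons were first considered in [3]. Gillies, Banfi, Martin and Lim [4] then treated all six CP-even operators, including the resummation required by the jet-veto. They found the interference to be negligible, and traced this to the smallness of the loop-induced SM amplitude for $gg\to WW$. This conclusion is an input to the later analyses [5, 6]. Refs. [3, 4] compute the interference in the $gg$ channel only.

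Two known results suggest that this is not the whole leading-order term. In Higgs decays to photons, the tree-level $qg$ channel interferes with the continuum at the same order as gluon fusion [7]. Also, a spin-2 field coupled only to gluons acquires a coupling to quarks at one loop [8, 9]. We borrow both ideas.

In this paper we compute the complete interference at order $\alpha_s\alpha_W/\Lambda^4$, where $\alpha_W=g^2/4\pi$. We find that it contains a term proportional to the *tree-level* SM $q\bar q$ amplitude, so the argument of [4–6] does not cover all the operators. We determine exactly which operators it does cover, and give a quantitative criterion for all six.

In section 2 we classify the operators and give their quark form factor. Section 3 contains the three parts of the interference. In section 4 we discuss the jet-veto and compare with the dimension-6 squared term. The longer derivations are in the appendices. All results are analytic, and parton luminosities are left as parameters.

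## 2 EFT analysis of the gluonic operators

### 2.1 Dimension-8 operators and their Lorentz structure

We use the basis of [4],

$$\mathcal L\supset\frac{c_{GH}}{\Lambda^2}H^\dagger H\,G^a_{\mu\nu}G^{a\mu\nu}+\sum_{i=1}^6\frac{c_i}{\Lambda^4}\mathcal O_i ,\tag{2.1}$$

with

$$\begin{aligned}
\mathcal O_1&=G^a_{\mu\nu}G^a_{\rho\sigma}W^{I\mu\nu}W^{I\rho\sigma},&\mathcal O_2&=G^a_{\mu\nu}G^{a\mu\nu}W^I_{\rho\sigma}W^{I\rho\sigma},\\
\mathcal O_3&=G^a_{\mu\nu}\tilde G^{a\mu\nu}W^I_{\rho\sigma}\tilde W^{I\rho\sigma},&\mathcal O_4&=G^a_{\mu\nu}G^a_{\rho\sigma}\tilde W^{I\mu\nu}\tilde W^{I\rho\sigma},\\
\mathcal O_5&=G^a_{\mu\rho}G^{a\rho\nu}(D^\mu H)^\dagger D_\nu H,&\mathcal O_6&=G^a_{\mu\nu}G^{a\mu\nu}(D^\rho H)^\dagger D_\rho H .
\end{aligned}\tag{2.2}$$

We write $c_\pm=c_1\pm c_4$. The incoming quarks are massless, with four flavours.

Every operator has the form $G^a_{\mu\nu}G^a_{\rho\sigma}K^{\mu\nu\rho\sigma}$, where $K$ is built from colourless fields. The 21 components of $K$ split into Lorentz representations of dimension $1+1+9+10$:

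$$G^a_{\mu\nu}G^a_{\rho\sigma}K^{\mu\nu\rho\sigma}=k\,G^2+\tilde k\,G\tilde G+h_{\mu\nu}T_g^{\mu\nu}+C^{\mu\nu\rho\sigma}G^a_{\mu\nu}G^a_{\rho\sigma}.\tag{2.3}$$

Here $T_g^{\mu\nu}=-G^{a\mu\rho}G^{a\nu}{}_\rho+\frac14g^{\mu\nu}G^2$ is the gluon stress tensor, and $h^{\mu\nu}$ is the traceless part of $-2K^{\mu\alpha\nu}{}_\alpha$. The tensor $C$ has the symmetries of a Weyl tensor: it is traceless and obeys the cyclic identity.

Let $T_W$ be the stress tensor of the $W^I$ fields. Under $W\to\tilde W$ it is invariant, while the other three parts of $W\otimes W$ change sign. Hence $\mathcal O_1+\mathcal O_4=4\,T_g\cdot T_W$, and $\mathcal O_1-\mathcal O_4$ has $h=0$. Also $\mathcal O_5=T_g^{\mu\nu}(D_\mu H)^\dagger D_\nu H-\mathcal O_6/4$. For $\sum_ic_i\mathcal O_i$ this gives

$$h^{\mu\nu}=2c_+T_W^{\mu\nu}+c_5(D^{(\mu}H)^\dagger D^{\nu)}H-\text{trace},\tag{2.4}$$

and $C$ is the Weyl part of $\frac12c_-(W\otimes W-\tilde W\otimes\tilde W)$. The operators $\mathcal O_2$, $\mathcal O_3$ and $\mathcal O_6$ contribute only to $k$ and $\tilde k$.

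### 2.2 Contributions at leading order

Each of the two gluons at the dimension-8 vertex is either external or ends on a quark line, at the cost of a factor $g_s$. This gives three cases.

| External gluons | Process | Dimension-8 amplitude | SM amplitude |
|---|---|---|---|
| 2 | $gg\to WW$ | tree, $g_s^0$ | one loop, $g_s^2g^2$ |
| 1 | $qg\to WWq$, $q\bar q\to WWg$ | tree, $g_s$ | tree, $g_sg^2$ |
| 0 | $q\bar q\to WW$ | one loop, $g_s^2$ | tree, $g^2$ |

All three products are of order $g_s^2g^2$. Each also carries one factor $1/16\pi^2$, from a loop or from the phase space of the extra parton. Further loops, further partons or incoming photons require more couplings. The table is therefore the complete leading order, and refs. [3, 4] contain its first row.

### 2.3 The quark form factor

Consider $q(p_1)\bar q(p_2)\to WW$, and define

$$Q=p_1+p_2,\qquad r=p_1-p_2,\qquad s=Q^2,\qquad J^\mu=\bar v(p_2)\gamma^\mu u(p_1).$$

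At lowest order in the electroweak couplings, the amplitude factorises into a QCD matrix element of the gluon bilinear and a matrix element of $K$.

Massless QCD conserves chirality, so the annihilating pair has angular momentum $\pm1$ along the beam. A Lorentz scalar cannot annihilate this state. Thus $k$ and $\tilde k$ do not contribute at any order in $\alpha_s$.

The other two terms of eq. (2.3) contribute through one triangle diagram, which we evaluate in appendix A. It is infrared finite. After $\overline{\rm MS}$ subtraction, and omitting the colour factor $\delta_{ij}$,

$$\mathcal M_8=\frac{\alpha_sC_F}{4\pi\Lambda^4}\left[\frac R2\,h_{\mu\nu}r^\mu J^\nu-\frac8s\,C_{\mu\nu\rho\sigma}p_1^\mu p_2^\nu Q^\rho J^\sigma\right],\qquad R=\frac83\ln\frac{\mu^2}{-s-i0}+\frac{34}9 .\tag{2.5}$$

The first term is the known quark form factor of $T_g$. Our calculation reproduces eq. (3.10) of [9], and its logarithm is the second moment of the splitting function $P_{gq}$.

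The second term is finite and rational. One-loop terms of this type are discussed in general in [10], but we have not found this one in the literature. Since eq. (2.5) holds for any $K$, it also covers the CP-odd operators and the other diboson final states.

The scale dependence of $R$ is cancelled by the operators obtained on replacing $T_g$ with the quark stress tensor. If these have coefficients $c_+^q$ and $c_5^q$, all our formulae hold with

$$\frac{\alpha_sC_F}{4\pi}R\,c_{+,5}\ \to\ c^q_{+,5}(\mu)+\frac{\alpha_sC_F}{4\pi}R\,c_{+,5}.\tag{2.6}$$

We continue the operators to $d$ dimensions through eq. (2.3). A different continuation only shifts $c^q_{+,5}$ by a constant.

By a purely gluonic scenario we mean $c^q_{+,5}(\Lambda)=0$. We therefore set $\mu=\Lambda$ and write

$$R'\equiv{\rm Re}\,R=\frac83\ln\frac{\Lambda^2}s+\frac{34}9 .$$

No other choice of $c^q_{+,5}$ removes the effect. After any constant shift, $|R'|$ still reaches $\frac43\ln(s_2/s_1)$ somewhere in a range $s_1\le s\le s_2$. This is $3.7$ for a factor of four in $M_{WW}$.

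## 3 Analytic predictions

We denote by $I=2\,{\rm Re}\sum\mathcal M_{\rm SM}\mathcal M_8^*$ the interference summed over helicities. For the $2\to2$ processes we omit the colour deltas and use

$$\beta^2=1-x,\qquad x=4M_W^2/s,\qquad c_\theta=\cos\theta,\qquad s_\theta=\sin\theta ,$$

where $\theta$ is the scattering angle. With $\tau=s/s_{pp}$, their contribution to the cross section is

$$\frac{d\sigma_{\rm int}}{d\tau\,dc_\theta}=\frac{\beta}{32\pi s}\left[\frac{\mathcal L_g}{32}I_g+\frac{\mathcal L_q}{12}I_q\right].\tag{3.1}$$

The luminosities are $\mathcal L_g=f_g\otimes f_g$ and $\mathcal L_q=\sum_q(f_q\otimes f_{\bar q}+f_{\bar q}\otimes f_q)$.

We give each $I$ for observables that are symmetric under exchange of the $W^+$ and $W^-$ momenta, such as the $M_{WW}$ distribution. The dimension-8 amplitudes are symmetric under this exchange, so only the symmetric part of the SM amplitude contributes. Diagrams with an $s$-channel photon or $Z$ drop out.

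### 3.1 The $q\bar q$ channel

In the centre-of-mass frame let $\mathbf n$ be the quark direction, and define

$$S(\mathbf a,\mathbf b)=(\mathbf n\cdot\mathbf a)(\mathbf J\cdot\mathbf b)+(\mathbf n\cdot\mathbf b)(\mathbf J\cdot\mathbf a).$$

Let $\varepsilon_{1,2}$ be the wave functions of the outgoing $W^+$ and $W^-$. Their electric and magnetic fields are $\mathbf E_{1,2}$ and $\mathbf B_{1,2}$.

We use $T_W^{ij}=-E^iE^j-B^iB^j+(\ldots)\delta^{ij}$. For any field strength $F$, we also have $F_{\mu\nu}p_1^\mu p_2^\nu=-\frac s2\,\mathbf E\cdot\mathbf n$ and $F_{\mu\nu}Q^\mu J^\nu=\sqrt s\,\mathbf E\cdot\mathbf J$. Eq. (2.5) then becomes

$$\mathcal M_8=\frac{\alpha_sC_F\sqrt s}{4\pi\Lambda^4}\Big[-X\,S(\mathbf E_1,\mathbf E_2)-Y\,S(\mathbf B_1,\mathbf B_2)+ZM_W^2\,S(\boldsymbol\varepsilon_1,\boldsymbol\varepsilon_2)\Big],\tag{3.2}$$

where

$$X=c_+R-2c_-,\qquad Y=c_+R+2c_-,\qquad Z=c_5R/4 .\tag{3.3}$$

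Replacing $\varepsilon_{1,2}$ by the leptonic currents, with their $W$ propagators, gives the amplitude for $q\bar q\to e^+\nu\mu^-\bar\nu$ with off-shell bosons and all spin correlations.

The on-shell helicity amplitudes are listed in appendix B. They all vanish only if $X=Y=Z=0$. Together with section 2.3, this shows that **the $q\bar q$ amplitude is absent if and only if $c_1=c_4=c_5=0$**, and it is then absent to all orders in QCD.

The polarisation sum is carried out in appendix B. For every quark flavour it gives

$$\boxed{I_q=\alpha_s\alpha_WC_F\frac{s^2}{\Lambda^4}\left[2c_+R'\,\frac{(1-\beta c_\theta)^2+\beta^3c_\theta s_\theta^2}{D}+c_5R'\,\frac{x\,(2s_\theta^2+xc_\theta/\beta)}{4D}-2c_-x\Big(1+\frac xD\Big)\right]_{\rm even}}\tag{3.4}$$

Here $D=1+\beta^2-2\beta c_\theta$, and "even" denotes the part even in $c_\theta$. This expression is exact in $M_W$. At high energy it reduces to

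$$I_q\to\alpha_s\alpha_WC_F\,c_+R'\,(1+c_\theta^2)\,\frac{s^2}{\Lambda^4}.\tag{3.5}$$

### 3.2 Channels with one jet

We take all momenta outgoing. The quark, antiquark and gluon are labelled $1,2,3$, the $W$ bosons are $4,5$, and $s_{ij}=(p_i+p_j)^2$. We work in the limit in which all invariants are much larger than $M_W^2$.

Summing over helicities and colours, we find in appendix C

$$I_r=-\frac{128\pi^2\alpha_s\alpha_W}{|s_{12}|\Lambda^4}\Big\{2(c_2+c_3)(s_{13}^2+s_{23}^2)\,\Omega_{45}+c_+\big[(s_{14}^2+s_{24}^2)\,\Omega_{35}+(s_{15}^2+s_{25}^2)\,\Omega_{34}\big]\Big\},\tag{3.6}$$

where

$$\Omega_{jk}=\frac{(U-V)^2-s_{12}s_{jk}(U+V)}{UV},\qquad U=s_{1j}s_{2k},\qquad V=s_{1k}s_{2j}.\tag{3.7}$$

This holds in the $q\bar q$, $qg$ and $\bar qg$ channels. The $c_2$ term is the analogue of the Higgs–continuum interference of [7].

The average over the $W$ direction in the $WW$ rest frame can also be done exactly. With $a_1=s_{13}/(s_{12}+s_{13})$ and $a_2=s_{23}/(s_{12}+s_{23})$, it is

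$$\begin{aligned}\langle I_r\rangle=-\frac{128\pi^2\alpha_s\alpha_W}{|s_{12}|\Lambda^4}\Big\{&8(c_2+c_3)(s_{13}^2+s_{23}^2)\ln(a_1a_2)\\&+\tfrac43c_+\big[(s_{12}+s_{13})^2(a_1+a_1^2a_2^3-2)+(1\leftrightarrow2)\big]\Big\}.\end{aligned}\tag{3.8}$$

The partonic cross section is

$$\frac{d\hat\sigma}{dM_{WW}^2\,d\hat t}=\frac{\langle I_r\rangle}{256\pi^3\hat s^2N_{\rm in}},$$

with $N_{\rm in}=36$ for $q\bar q$ and $N_{\rm in}=96$ for $qg$ or $\bar qg$.

Eq. (3.8) has no poles in the soft or collinear limits that could spoil integrability, so no subtraction is needed. It supplies the term required for jet-inclusive measurements such as [11]. In particular, it depends on $\mathcal O_2$ and $\mathcal O_3$, the two operators constrained in [4].

### 3.3 The $gg$ channel

This channel is available numerically with full mass dependence [4]. To compare it with the others, we need its form for $s,|t|,|u|\gg m_t^2$.

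For transverse bosons the SM amplitude is the massless quark box. For $gg\to\gamma\gamma$ this is $4\alpha\alpha_s\sum_qQ_q^2$ times a kinematic function [12]. Here $\alpha\sum_qQ_q^2$ is replaced by $3\alpha_W/4$, since each of the six left-handed quarks contributes $\alpha_W/8$. The kinematic function is either $1$ or a crossing of

$$F(s;t,u)=-\frac{t^2+u^2}{2s^2}\Big(\ln^2\frac tu+\pi^2\Big)-\frac{t-u}s\ln\frac tu-1 .$$

Longitudinal bosons can be replaced by Goldstone bosons $\phi^\pm$. By $SU(2)$ invariance, the symmetric part of $gg\to\phi^+\phi^-$ equals the high-energy limit of the $gg\to hh$ box [13].

With $r_t=m_t^2/M_W^2$, the amplitudes that interfere are the following, together with their parity conjugates.

| Helicities | $\Lambda^4\mathcal M_8$ | $\mathcal M_{\rm SM}/(\alpha_s\alpha_W)$ |
|---|---|---|
| $++\to++$ | $4(c_2+c_3)s^2$ | $3F(s;t,u)$ |
| $++\to--$ | $4(c_2-c_3)s^2+2c_-(t^2+u^2)$ | $3$ |
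| $+-\to+-$ | $2c_+u^2$ | $3F(u;s,t)$ |
| $+-\to-+$ | $2c_+t^2$ | $3F(t;s,u)$ |
| $++\to\phi\phi$ | $-(c_6-c_5/4)s^2$ | $r_t$ |
| $+-\to\phi\phi$ | $-c_5tu/2$ | $\frac{r_t}{4tu}\left[t^2(\ln^2\frac ts+\pi^2)+(t\leftrightarrow u)\right]$ |

The two columns use the same phase convention. The signs of the logarithmic SM amplitudes are fixed by the optical theorem in the corresponding elastic channels. Those of the two constants are fixed by the heavy-quark limits of the exact amplitudes, namely the Euler–Heisenberg and Higgs low-energy Lagrangians.

Set $y=-t/s$ and $\bar y=1-y$. Define $f(y)=F(s;t,u)$ and

$$\varphi(y)=\bar y^2\,{\rm Re}\,F(u;s,t)=-\tfrac12(1+y^2)\ln^2y-(1-y^2)\ln y-\bar y^2 .$$

Multiplying the columns gives

$$\begin{aligned}I_g=\alpha_s\alpha_W\frac{s^2}{\Lambda^4}\Big\{&48\big[(c_2+c_3)f(y)+c_2-c_3\big]+24c_-(y^2+\bar y^2)+24c_+\big[\varphi(y)+\varphi(\bar y)\big]\\&-4r_t\big(c_6-\tfrac14c_5\big)-\tfrac12r_tc_5\big(y^2\ln^2y+\bar y^2\ln^2\bar y\big)\Big\}.\end{aligned}\tag{3.9}$$

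For $c_2>0$ this is negative, whereas eq. (3.8) is positive because $a_1a_2<1$. The same relative sign is found between the $gg$ and $qg$ channels in [7].

Eqs. (3.4), (3.6) and (3.9) together give the complete leading-order interference at high energy.

## 4 Size of the dimension-8 interference

### 4.1 Effect of the jet-veto

We first show that a veto on jets with $k_T>p_{T,\rm veto}$ suppresses the one-jet terms by a power. From the definition of $\Omega_{jk}$ in appendix C,

$$|\Omega_{jk}|\le\frac{2|s_{12}s_{jk}|}{\sqrt{|s_{1j}s_{2j}s_{1k}s_{2k}|}} .\tag{4.1}$$

The factor $s_{12}$ cancels the pole in eq. (3.6), leaving only inverse square roots.

Keep the $W$ bosons at fixed angles from the beams, and let the emitted parton have rapidity $\eta$. Its invariants with the two incoming partons are of order $k_TM_{WW}e^{\pm\eta}$. Its invariants with the $W$ bosons are of order $k_TM_{WW}\cosh\eta$, except along the $W$ directions, where the singularity in eq. (4.1) is integrable.

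In each channel this bounds $|I_r|$ by a constant times $\alpha_s\alpha_WM_{WW}^3/(\Lambda^4k_T)$. The phase-space measure is $k_T\,dk_T\,d\eta$, with $|\eta|\lesssim\ln(M_{WW}/k_T)$. Relative to the $2\to2$ terms, the vetoed one-jet contribution at this order is therefore

$$O\!\left(\frac{p_{T,\rm veto}}{M_{WW}}\ln\frac{M_{WW}}{p_{T,\rm veto}}\right).\tag{4.2}$$

The $q\bar q$ term has no such suppression. It is infrared finite and acts as a Born amplitude for colour-singlet production. At next-to-leading logarithmic accuracy, the veto resummation for such an amplitude depends only on the incoming partons [14]. Eq. (3.1) thus holds at leading power, with $\mathcal L_g$ and $\mathcal L_q$ replaced by the resummed luminosities.

The relative weight of the two channels is set by

$$\rho=\mathcal L_q/\mathcal L_g .$$

Without a veto, the two luminosities are of the same order at TeV masses, and their ratio grows with the mass [15]. The veto increases $\rho$, because $C_F<C_A$. The suppression factors reported in the tail in [4], about 3 for quarks and 10 for gluons, indicate an increase by a factor of roughly three.

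### 4.2 Comparison with the dimension-6 squared term

At high energy the dimension-6 operator gives $\mathcal M(\pm\pm\to\phi\phi)=2c_{GH}s/\Lambda^2$. Its square, summed over helicities, is $8c_{GH}^2s^2/\Lambda^4$. Dividing eq. (3.1) by the corresponding cross section $d\sigma_{66}$, we obtain

$$\frac{d\sigma_{\rm int}}{d\sigma_{66}}=\frac{\alpha_s\alpha_W}{c_{GH}^2}\sum_{i=1}^6\kappa_ic_i,\qquad\sum_i\kappa_ic_i=\frac{\Lambda^4}{8\alpha_s\alpha_Ws^2}\Big(I_g+\frac83\rho I_q\Big).\tag{4.3}$$

The angular integrals needed are

$$\int_0^1f\,dy=-\frac{4\pi^2}9-\frac13,\qquad\int_0^1\varphi\,dy=-\frac{13}{27},\qquad\int_0^1y^2\ln^2y\,dy=\frac2{27}.$$

The coefficients are as follows. The terms proportional to $\rho$ are those missing from the gluon-fusion calculation.

| Operator | $\kappa_i$, all angles | $\kappa_i$ at $\theta=90^\circ$ |
|---|---|---|
| $\mathcal O_1$ | $-\frac89+\frac{16}{27}\rho R'$ | $1.32+\frac49\rho R'$ |
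| $\mathcal O_2$ | $4-\frac{8\pi^2}3$ | $-14.8$ |
| $\mathcal O_3$ | $-8-\frac{8\pi^2}3$ | $-26.8$ |
| $\mathcal O_4$ | $-\frac{44}9+\frac{16}{27}\rho R'$ | $-1.68+\frac49\rho R'$ |
| $\mathcal O_5$ | $\frac{25}{216}r_t$ | $0.11\,r_t$ |
| $\mathcal O_6$ | $-\frac12r_t$ | $-\frac12r_t$ |

As an illustration take $M_{WW}=\Lambda/2$, so that $R'=7.47$. The quark term is then $4.4\rho$ over all angles and $3.3\rho$ at $90^\circ$.

For $\mathcal O_1$, the quark term exceeds the gluon term once $\rho>0.2$ over all angles, and once $\rho>0.4$ at $90^\circ$. For $\mathcal O_4$ the corresponding values are $1.1$ and $0.5$. In the three cases where the gluon term is negative, the total then has the opposite sign. For $\rho\gtrsim8$ the quark term is the largest entry in the table.

Suppose now that $|c_i|\le c_{\max}$ for all six operators. With $r_t=4.63$, the angle-integrated result at high energy and leading power obeys

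$$\boxed{\left|\frac{d\sigma_{\rm int}}{d\sigma_{66}}\right|\le\alpha_s\alpha_W\frac{c_{\max}}{c_{GH}^2}\left[59.5+\Big|\tfrac{16}{27}\rho R'-\tfrac89\Big|+\Big|\tfrac{16}{27}\rho R'-\tfrac{44}9\Big|\right]}\tag{4.4}$$

The bound is sharp, since it is attained for $c_i=c_{\max}\,{\rm sign}\,\kappa_i$.

Take $\alpha_s=0.09$, $\alpha_W=0.034$, $M_{WW}=\Lambda/2$ and unit coefficients. The right-hand side is then $0.19$ for $\rho=1$ and $0.25$ for $\rho=3$. For such coefficients and luminosities, the use of dimension-6 squared terms advocated in [4] survives the inclusion of the missing channels, with this worst-case error. Unlike the gluon-fusion result, however, the bound grows without limit with $\rho$.

### 4.3 Sensitivity to the linear term

Ref. [4] argues that the interference cannot become visible before the dimension-8 squared term $\sigma_{88}$ does. For $c_1=c_4=c_5=0$ this can be made precise to all orders in QCD, at leading power in the veto.

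In that case only gluon fusion contributes, and the Cauchy–Schwarz inequality gives $|\sigma_{\rm int}|\le2(\sigma^{gg}_{\rm SM}\sigma_{88})^{1/2}$ in any bin. Whenever $|\sigma_{\rm int}|\ge\sigma_{88}$, it follows that $|\sigma_{\rm int}|\le4\sigma_{\rm SM}^{gg}$.

This reasoning does not apply to $c_+$. At high energy the transverse SM $q\bar q$ amplitudes have opposite $W$ helicities. The first row of the table in appendix B shows that both are multiplied by the same factor:

$$\mathcal M_{\rm SM}+\mathcal M_8=\mathcal M_{\rm SM}\left[1+\frac{\alpha_sC_F}{8\pi^2\alpha_W}\,c_+R\,\frac{s|t|}{\Lambda^4}\right].\tag{4.5}$$

Here $t$ is the virtuality of the exchanged quark. The factor does not depend on the helicity, so it survives the leptonic decays and can be applied event by event.

The resulting relative change of the rate is independent of the luminosities, the veto and $\sigma^{gg}_{\rm SM}$. For $c_+=1$ and $\theta=90^\circ$, it is $2.1\%$ at $M_{WW}=\Lambda/2$ and $7.5\%$ at $M_{WW}=3\Lambda/4$.

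For $c_1=c_4$, the squared $gg$ amplitude at $90^\circ$ sums to $c_+^2s^4/\Lambda^8$. By eqs. (3.1) and (3.5), the linear quark term is larger than this quadratic term whenever

$$|c_+|\,\frac{s^2}{\Lambda^4}<\frac{32}9\,\alpha_s\alpha_W\,\rho R' .\tag{4.6}$$

The right-hand side is $0.08\rho$ for $R'=7.47$.

## 5 Conclusions

We have completed the leading-order interference between the gluonic dimension-8 operators and the SM in $WW$ production. Besides gluon fusion, it contains a one-loop $q\bar q$ term and tree-level terms with one jet.

For $\mathcal O_2$, $\mathcal O_3$ and $\mathcal O_6$, gluon fusion is the whole result at leading power in the jet-veto, to all orders in QCD. For $\mathcal O_1$, $\mathcal O_4$ and $\mathcal O_5$ it is not. The new $\mathcal O_5$ term is mass suppressed in symmetric observables. The new $\mathcal O_1$ and $\mathcal O_4$ terms grow as $s^2$, are favoured by the veto, and can determine both the size and the sign of the interference. Eq. (4.4) gives the resulting condition for neglecting dimension-8 effects next to dimension-6 squared terms.

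The $q\bar q$ amplitude is exact in $M_W$. The one-jet terms, our form of the $gg$ term and the comparisons of section 4 are high-energy limits. We have not evaluated parton luminosities or derived new experimental limits. The natural next step is to add eq. (3.2) to the resummed predictions of [4] and repeat their fits.

## A The one-loop form factor

We work in $d=4-2\epsilon$ dimensions and omit the factor $1/\Lambda^4$. For incoming gluons $(k_1,\alpha)$ and $(k_2,\beta)$, the vertex is $-8i\delta^{ab}K^{\mu\alpha\nu\beta}k_{1\mu}k_{2\nu}$. It is transverse, so the result is gauge independent. With $k_1=p_1-\ell$ and $k_2=p_2+\ell$,

$$i\mathcal M_8=8g_s^2C_FK^{\mu\alpha\nu\beta}\int\frac{d^d\ell}{(2\pi)^d}\,\frac{\bar v\gamma_\beta\!\not\!\ell\,\gamma_\alpha u\;k_{1\mu}k_{2\nu}}{\ell^2k_1^2k_2^2}.\tag{A.1}$$

Introduce Feynman parameters $x_{1,2}$ for the two gluon propagators, and shift $\ell$ by $P=x_1p_1-x_2p_2$. Set $q_1=p_1-P$, $q_2=p_2+P$ and $\Delta=-x_1x_2s$. Then

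$$\mathcal M_8=\frac{2\alpha_sC_F}\pi\int dx_1dx_2\left[\frac{\Gamma(\epsilon)}2\Big(\frac{4\pi\mu^2}\Delta\Big)^\epsilon N_2-\frac{N_0}\Delta\right],\tag{A.2}$$

where

$$\begin{aligned}N_0&=K^{\mu\alpha\nu\beta}\,\bar v\gamma_\beta\!\not\!P\gamma_\alpha u\;q_{1\mu}q_{2\nu},\\N_2&=K^{\mu\alpha\nu\beta}\,\bar v\big[\gamma_\beta\gamma_\nu\gamma_\alpha q_{1\mu}-\gamma_\beta\gamma_\mu\gamma_\alpha q_{2\nu}-\gamma_\beta\!\not\!P\gamma_\alpha g_{\mu\nu}\big]u .\end{aligned}$$

Below, $K(a,b,c,d)$ and $h(a,b)$ denote full contractions with the listed vectors.

**The term $N_0$.** The Dirac equation gives

$$\bar v\gamma_\beta\!\not\!P\gamma_\alpha u=2x_1p_{1\alpha}J_\beta-2x_2p_{2\beta}J_\alpha .$$

Using the symmetries of $K$ and $q_1+q_2=Q$, we find $N_0=-2x_1x_2K(p_1,p_2,Q,J)$. The factor $x_1x_2$ cancels against $\Delta$, so there is no infrared divergence. The contribution to the amplitude is

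$$-\frac{\alpha_sC_F}{4\pi}\,\frac8s\,K(p_1,p_2,Q,J).\tag{A.3}$$

**The Weyl part.** Write each product of three Dirac matrices as its antisymmetric part plus metric terms. The former vanishes by the cyclic identity, and the latter by tracelessness. Hence $N_2=0$, and eq. (A.3) is the second term of eq. (2.5).

**The spin-2 part.** Here

$$K^{\mu\alpha\nu\beta}=-\tfrac14\big(g^{\alpha\beta}h^{\mu\nu}+g^{\mu\nu}h^{\alpha\beta}-g^{\alpha\nu}h^{\mu\beta}-g^{\mu\beta}h^{\alpha\nu}\big).$$

This gives $K(p_1,p_2,Q,J)=\frac s8h(r,J)$ and

$$N_2=(1-\epsilon)\,h(q_1-q_2+P,J)=(1-\epsilon)\,h(r-P,J).$$

By the symmetry $x_1\leftrightarrow x_2$ we may replace $P$ by $x_1r$. The remaining integral is

$$(1-\epsilon)\int dx_1dx_2\,\frac{1-x_1}{(x_1x_2)^\epsilon}=\frac{(1-\epsilon)(2-\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(4-2\epsilon)}=\frac13\Big(1+\frac{13}6\epsilon\Big)+O(\epsilon^2).$$

Subtracting the pole and adding eq. (A.3), we obtain

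$$\mathcal M_8=\frac{\alpha_sC_F}{4\pi}\Big[\frac43\ln\frac{\mu^2}{-s}+\frac{26}9-1\Big]h(r,J).$$

This is the first term of eq. (2.5). The tree-level matrix element of the quark stress tensor is $\frac12h(r,J)$, which gives eq. (2.6).

## B Helicity amplitudes for the $q\bar q$ channel

Take a left-handed up-type quark, with the $W^+$ along $\hat{\mathbf z}$ and $\mathbf n=(s_\theta,0,c_\theta)$. Then $\mathbf J=-\sqrt s\,\mathbf j$, with $\mathbf j=(c_\theta,-i,-s_\theta)$.

Let $\omega=\sqrt s/2$ and $\gamma=\omega/M_W$. For a boson moving along $\hat{\mathbf k}=\pm\hat{\mathbf z}$, we use the following wave functions.

- The transverse ones are $\mathbf e_\pm=(1,\pm i,0)/\sqrt2$. They have $\mathbf E=-i\omega\mathbf e$ and $\mathbf B=-i\omega\beta\,\hat{\mathbf k}\times\mathbf e$.
- The longitudinal one is $L=\gamma(\beta,\hat{\mathbf k})$. It has $\mathbf E=-iM_W\hat{\mathbf k}$ and $\mathbf B=0$.

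The two amplitudes take the form

$$\mathcal M_8=-\frac{\alpha_sC_Fs^2}{16\pi\Lambda^4}\,\sigma\,b,\qquad\mathcal M_{\rm SM}=g^2\Big(-\frac mD+A\,m'\Big),\tag{B.1}$$

with $A=Q_q\sin^2\theta_W+(T_3-Q_q\sin^2\theta_W)\,s/(s-M_Z^2)$. The factors $\sigma$ and $b$ follow by substituting the wave functions into eq. (3.2).

The SM amplitudes are standard [16]. To fix their phases relative to $\mathcal M_8$, we evaluate the $t$-channel diagram with two-component spinors:

$$m=\xi_+^\dagger(\varepsilon_2^0+\boldsymbol\varepsilon_2\cdot\boldsymbol\sigma)\,\big[(\mathbf n-\beta\hat{\mathbf z})\cdot\boldsymbol\sigma\big]\,(\varepsilon_1^0+\boldsymbol\varepsilon_1\cdot\boldsymbol\sigma)\,\xi_- .$$

Here $\boldsymbol\sigma$ are the Pauli matrices, $\xi_+^\dagger\xi_-=0$ and $\xi_+^\dagger\boldsymbol\sigma\xi_-=\mathbf j$.

| $\varepsilon_1,\varepsilon_2$ | $\sigma$ | $b$ | $m$ | $m'$ |
|---|---|---|---|---|
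| $e_\pm,e_\pm$ | $s_\theta(c_\theta\pm1)$ | $X+\beta^2Y+xZ$ | $s_\theta(c_\theta\pm1)$ | $0$ |
| $e_\pm,e_\mp$ | $s_\theta c_\theta$ | $X-\beta^2Y+xZ$ | $s_\theta(c_\theta-\beta)$ | $-\beta s_\theta$ |
| $e_\pm,L$ | $\frac{(c_\theta\pm1)(2c_\theta\mp1)}{\sqrt2}$ | $-\frac{X+Z}\gamma$ | $\frac{\gamma(c_\theta\pm1)(2\beta-2c_\theta\pm x)}{\sqrt2}$ | $\sqrt2\beta\gamma(c_\theta\pm1)$ |
| $L,L$ | $-2s_\theta c_\theta$ | $-(xX+Z)$ | $\gamma^2s_\theta(2c_\theta-3\beta+\beta^3)$ | $\beta\gamma^2(\beta^2-3)s_\theta$ |

For $(L,e_\pm)$, both amplitudes are minus those for $(e_\pm,L)$. The first row describes opposite $W$ helicities. For down-type quarks, exchange the roles of $W^+$ and $W^-$ and reverse the sign of $A$. Right-handed quarks have no $t$-channel term.

There are two checks on the table. First, as $\beta\to1$ and $A\to\frac12$, the leading terms of the last three rows cancel in $\mathcal M_{\rm SM}$. Second, $X=Y=Z$ corresponds to the stress tensor of a massive vector field. In this case $\sum\int dc_\theta\,|\sigma b|^2\propto13+14x+3x^2$, which is the known factor in the decay of a massive graviton to $WW$ [17].

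The sum $\sum m'\sigma b$ is odd in $c_\theta$. The other sum is $\sum m\sigma b=2(Xp_X+Yp_Y+Zp_Z)$, with

$$\begin{aligned}p_X&=2-\beta^2-4\beta c_\theta+3\beta^2c_\theta^2+\beta^3c_\theta s_\theta^2,\qquad p_Y=\beta^2s_\theta^2(1+\beta c_\theta),\\p_Z&=xs_\theta^2(1+2c_\theta^2-\beta c_\theta)-4c_\theta^3(\beta-c_\theta)-x(3c_\theta^2-1)+s_\theta^2c_\theta(2c_\theta-3\beta+\beta^3)/x .\end{aligned}$$

Therefore

$$I_q=\alpha_s\alpha_WC_F\frac{s^2}{\Lambda^4}\,{\rm Re}\left[\frac{Xp_X+Yp_Y+Zp_Z}D\right]_{\rm even}.$$

We now use the identities $2(1-\beta c_\theta)=D+x$, $2\beta(\beta-c_\theta)=D-x$ and $\beta(2c_\theta-3\beta+\beta^3)=x^2-D$. They give

$$\begin{aligned}p_X+p_Y&=2\big[(1-\beta c_\theta)^2+\beta^3c_\theta s_\theta^2\big],\\2(p_Y-p_X)&=-2x(D+x)+4\beta c_\theta D,\\p_Z&=x\big(2s_\theta^2+xc_\theta/\beta\big)+\frac D\beta\Big[(x-2)c_\theta^3-\frac{c_\theta s_\theta^2}x\Big].\end{aligned}$$

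The last terms in the second and third lines are odd after division by $D$. Dropping them yields eq. (3.4).

## C Amplitudes with one jet

At high energy, the SM produces longitudinal pairs from massless quarks only through an $s$-channel neutral current. This amplitude is antisymmetric and drops out. Amplitudes with one longitudinal boson are mass suppressed.

For transverse bosons, the symmetric part of the SM amplitude is that of three abelian gauge bosons attached to a left-handed quark line. Their couplings are $g_sT^a$, $g/2$ and $g/2$. It vanishes when all three have the same helicity.

Take the helicities $1^-,2^+,i^-,j^+,k^+$, where $(i,j,k)$ is a permutation of $(3,4,5)$. We use $\langle ij\rangle[ji]=s_{ij}$ and the polarisation vectors of [18]. The multi-photon amplitude [18] gives

$$\mathcal M_{\rm SM}=\frac{g_sg^2}{\sqrt2}\,T^a\,\frac{\langle12\rangle\langle1i\rangle^2}{\langle1j\rangle\langle2j\rangle\langle1k\rangle\langle2k\rangle}.\tag{C.1}$$

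For a vertex $ie\gamma^\mu$, the sign and normalisation follow from the two-boson amplitude $-2e^2\langle1i\rangle^2/(\langle1j\rangle\langle2j\rangle)$ and the soft factor $-\sqrt2e\langle12\rangle/(\langle1k\rangle\langle2k\rangle)$.

In the dimension-8 amplitude, one gluon has momentum $p_1+p_2$ and effective polarisation $g_sT^a\langle1|\gamma^\mu|2]/s_{12}$. Call its field strength $F_*$, and write $F\cdot F'=F_{\mu\nu}F'^{\mu\nu}$. Then

$$F_*\cdot F_i=\sqrt2\,g_sT^a\,\frac{\langle1i\rangle^2}{\langle12\rangle},\qquad F_j\cdot F_k=-[jk]^2,$$

and the product of two on-shell field strengths of opposite helicity vanishes. Consequently

$$\mathcal M_8=-\sqrt2\,g_sT^a\,\frac{c_{(i)}}{\Lambda^4}\,\frac{\langle1i\rangle^2[jk]^2}{\langle12\rangle},\qquad c_{(3)}=4(c_2+c_3),\qquad c_{(4)}=c_{(5)}=2c_+ .\tag{C.2}$$

Define the cross ratio $w=\langle1j\rangle\langle2k\rangle/(\langle1k\rangle\langle2j\rangle)$. The Schouten identity gives

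$$\frac{\mathcal M_{\rm SM}}{\mathcal M_8}=-\frac{g^2\Lambda^4}{2c_{(i)}s_{jk}^2}\Big(w+\frac1w-2\Big).$$

We multiply by $|\mathcal M_8|^2$ and use ${\rm tr}\,T^aT^a=4$. This helicity configuration then contributes

$$-\frac{4g_s^2g^2c_{(i)}\,s_{1i}^2}{|s_{12}|\Lambda^4}\,\Omega_{jk},\qquad\Omega_{jk}=2\,{\rm Re}\,\frac{(1-w)^2}w .$$

Its CP conjugate has $1\leftrightarrow2$. Summing over $i$ gives eq. (3.6). The relations $|w|^2=U/V$ and $|1-w|^2=s_{12}s_{jk}/V$ give eqs. (3.7) and (4.1).

For the angular averages we go to the $WW$ rest frame. There $w$ is the cross ratio of the stereographic coordinates of the particle directions. Let $\chi$ be the angle between partons 1 and 2, and let $\zeta=\tan(\chi/2)$. Momentum conservation gives $\cos^2(\chi/2)=a_1a_2$.

**The average of $\Omega_{45}$.** Place partons 2 and 1 at $0$ and $\zeta$, and the two bosons at $z$ and $-1/\bar z$. Then $w=(z-\zeta)/(z+\zeta|z|^2)$. Its azimuthal average is $1$ for $\zeta|z|<1$ and $-1/|z|^2$ otherwise. With the measure $d|z|^2/(1+|z|^2)^2$, we find

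$$\langle w\rangle=1-\ln(1+\zeta^2).$$

The exchange $4\leftrightarrow5$ gives the same value for $\langle1/w\rangle$. Hence $\langle\Omega_{45}\rangle=4\ln(a_1a_2)$.

**The average of $s_{14}^2\Omega_{35}$.** Write $s_{14}^2=(s_{12}+s_{13})^2v^2$, where $v=(1+\mathbf n_1\cdot\mathbf n_5)/2$ and $\langle v^2\rangle=1/3$. Let $z$ now be the coordinate of boson 5.

With the polar axis along $\mathbf n_1$, we have $w=a_1(1-z_2/z)$, and $v$ does not depend on the azimuth. Thus $\langle v^2w\rangle=a_1/3$.

With the polar axis along $\mathbf n_2$, we have $1/w=a_2(1-\zeta/z)$, where $z=\tan(\vartheta/2)e^{i\psi}$. In these coordinates $2v=1+\cos\chi\cos\vartheta+\sin\chi\sin\vartheta\cos\psi$. Therefore

$$\Big\langle\frac{v^2}w\Big\rangle=a_2\Big[\frac13-\frac14(1-\cos\chi)\Big(1+\frac{\cos\chi}3\Big)\Big]=\frac{a_2}3\cos^4\frac\chi2=\frac{a_1^2a_2^3}3 .$$

Combining these results,

$$\langle s_{14}^2\Omega_{35}\rangle=\tfrac23(s_{12}+s_{13})^2\big(a_1+a_1^2a_2^3-2\big).$$

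The remaining terms follow from $1\leftrightarrow2$ and $4\leftrightarrow5$. This proves eq. (3.8).
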